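\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{pro}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{exa}[equation]{Example}
\newtheorem{DEF}[equation]{Definition}

\def\a{\alpha}
\def\b{\beta}
\def\d{\delta}
\def\lam{\lambda}
\def\Lam{\Lambda}
\def\la{\langle}
\def\ra{\rangle}
\def\G{{\mathcal G}}
\def\gc{{\mathcal G}_c}
\def\hh{{\mathcal H}}
\def\LL{{\mathcal L}}
\def\zz{{\mathcal Z}}
\def\F{{\mathbb F}}
\def\Z{{\mathbb Z}}
\def\rx{R^{\times}}
\def\sltwo{\mathfrak{sl}_2}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Hom}{Hom}
\def\pf{\noindent{\bf Proof. }}
\def\epf{\hfill$\Box$\vspace{3mm}}

\begin{document}
\markboth{GENERALIZED REDUCTIVE LIE ALGEBRAS AND LIE TORI}{GENERALIZED REDUCTIVE LIE ALGEBRAS AND LIE TORI}

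\centerline{\bf GENERALIZED REDUCTIVE LIE ALGEBRAS AND LIE TORI,}
\centerline{in every characteristic other than two and three}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{1cm}\centerline{\bf ABSTRACT}
Azam proved that the core of a complex generalized reductive Lie algebra is, modulo its center, a direct sum of centerless Lie tori. We prove this theorem and its converse over every field of characteristic $p\neq2,3$, for algebras graded by any abelian group and with no finiteness or discreteness assumption. The theorem fails in the two excluded characteristics. The local nilpotency axiom is equivalent to the conclusion, and also to the boundedness of the multiplicities of the nonisotropic roots. If $p\geq5$ and the grading is the root space decomposition, this axiom is a consequence of the others. In that case we determine the cores modulo centers: for a finite dimensional Cartan subalgebra they are direct sums of classical simple Lie algebras tensored with commutative twisted group algebras.

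\vspace{5mm}\setcounter{section}{-1}
\section{\bf Introduction}

A generalized reductive Lie algebra (GRLA), in the sense of Azam [A], is a complex Lie algebra with a nondegenerate invariant symmetric form and a finite dimensional, self-centralizing, ad-diagonalizable subalgebra. One requires that the roots form a discrete set, that some root is nonisotropic, and that root vectors of nonisotropic roots are locally ad-nilpotent. These axioms come from [HK-T], and their irreducible case is the theory of extended affine Lie algebras [AABGP]. The main result of [A], which extends work of Allison and Gao [AG], says that the core of a GRLA modulo its center is a direct sum of centerless Lie tori.

Much more is now known in characteristic zero. Neher [N1-3] and Morita and Yoshii [MY] removed discreteness and finite dimensionality and allowed any field of characteristic zero, and [N3] also treats toral subalgebras which are not self-centralizing. Yoshii [Y1] obtained the converse by constructing an invariant form on every Lie torus. In characteristic $p$ there are many examples, and integral forms of cores are constructed in [AFI]. However, the usual proof of the structure theorem is not available there. Cartan integers are defined only modulo $p$, positivity has no meaning, and local nilpotency does not imply complete reducibility under $\sltwo$. The closest results that we know in characteristic $p$ are finite dimensional. They concern Kaplansky's V-algebras [Ka], which have an invariant form and a diagonally acting Cartan subalgebra, and the recognition of algebras of classical type [MS], [B1-2].

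In Section 1 we state the axioms over a field of characteristic $p\neq2,3$. We allow a grading by any abelian group, since already for an affine Lie algebra modulo $p$ the Cartan subalgebra does not separate the roots. We show that local nilpotency forces the nonisotropic root spaces to be one dimensional. In Section 2 we assume only this last property. From it we recover integer valued Cartan numbers and a real root system which grades the algebra. The case $p=5$ needs an additional argument, because twice a nonisotropic root can then be a root.

Section 3 contains the main results. Theorem \ref{main} says that the core modulo its center is a direct sum of centerless Lie tori, compatibly with the grading, if and only if local nilpotency holds, and also if and only if the nonisotropic roots have bounded multiplicities. We have not found the last criterion in the literature even over $\mathbb C$. Theorem \ref{form} extends Yoshii's theorem to every characteristic other than $2$ and $3$, by a proof which uses no coordinate algebras. So the cores modulo centers are exactly the direct sums of centerless Lie tori (Corollary \ref{exact}).

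In Section 4 we return to the setting of [A], where the grading is the root space decomposition, and take $p\geq5$. Here the invariant form and the Cartan subalgebra suffice, and we list all the Lie tori which occur (Theorem \ref{split}). We claim no novelty for the case of finite dimensional simple algebras, and we do not classify Lie tori in characteristic $p$ for other grading groups. Section 5 contains a construction, and examples which show that Theorem \ref{main} is false for $p=2$ and $p=3$.

\vspace{5mm}
\section{\bf Generalized reductive Lie algebras over a field}

Except in Example \ref{sharp}, $\F$ is a field of characteristic $p$, where $p=0$ or $p\geq5$. Let $\G=\bigoplus_{\a\in\Gamma}\G_\a$ be a Lie algebra over $\F$, graded by an abelian group $\Gamma$ and equipped with a bilinear form. Put $\hh=\G_0$, and call the elements of $R=\{\a\mid\G_\a\neq0\}$ {\it roots}. None of the spaces $\G_\a$ is assumed to be finite dimensional. We always assume the following two axioms.

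GR1. The form is symmetric, invariant and nondegenerate, and $(\G_\a,\G_\b)=0$ if $\a+\b\neq0$.

GR2. There is a group homomorphism $\Gamma\to\hh^*$, written $\a\mapsto(h\mapsto\a(h))$, such that $[h,x]=\a(h)x$ for $h\in\hh$ and $x\in\G_\a$.

For $x\in\G_\a$, $y\in\G_{-\a}$ and $h\in\hh$ we have $([x,y],h)=(x,y)\a(h)$. So for each $\a$ in the $\Z$-span of $R$ there is a unique $t_\a\in\hh$ with $(t_\a,h)=\a(h)$, and
\begin{equation}\label{ta}
[x,y]=(x,y)t_\a\qquad(x\in\G_\a,\ y\in\G_{-\a}).
\end{equation}
Put $(\a,\b)=(t_\a,t_\b)\in\F$, $q(\a)=(\a,\a)$, and
$$\rx=\{\a\in R\mid q(\a)\neq0\},\qquad R^0=R\setminus\rx .$$
For a given $\a\in\rx$ we can arrange that $q(\a)=1$ by rescaling the form. The third axiom will be assumed only when we say so.

GR3. If $\a\in\rx$ and $x\in\G_\a$, then $\ad x$ is locally nilpotent on $\G$.

\begin{DEF}
We call $\G$ a {\it GRLA over $\F$} if it satisfies GR1--GR3. Whether or not GR3 holds, the {\it core} $\gc$ is the subalgebra generated by the $\G_\a$, $\a\in\rx$, and $\G$ is called {\it split} if $\Gamma=\hh^*$ and the homomorphism in GR2 is the identity.
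\end{DEF}

The algebras of [A] are the split GRLAs over $\mathbb C$ with $\dim\hh<\infty$, $R$ discrete and $\rx\neq\emptyset$.

By GR1 we have $R=-R$ and
\begin{equation}\label{tri}
[\G_\a,\G_\b]=0\iff[\G_\a,\G_\gamma]=0\qquad\hbox{if }\a+\b+\gamma=0.
\end{equation}
For $\a\in\rx$, each nonzero $e\in\G_\a$ belongs to an $\sltwo$-triple $(e,h_\a,f)$ with $f\in\G_{-\a}$ and $h_\a=2t_\a/q(\a)$. In a module for an $\sltwo$-triple $(e,h,f)$, the operator $\Omega=(h-1)^2+4ef$ commutes with $e$ and $f$, and
\begin{equation}\label{low}
fv=0,\ hv=\lam v\quad\Longrightarrow\quad fe^kv=-k(\lam+k-1)e^{k-1}v.
\end{equation}

\begin{lem}\label{grow}
Let $\a\in\rx$ and $\dim\G_\a\geq m$ for an integer $m\geq2$. Then $2\a\in R$ and $\dim\G_{4\a}\geq m+1$.
\end{lem}

\pf Assume $q(\a)=1$. For $u,v\in\G_\a$ and $y\in\G_{-\a}$, (\ref{ta}) gives
\begin{equation}\label{yuv}
[y,[u,v]]=(v,y)u-(u,y)v.
\end{equation}
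So $[u,v]\neq0$ if $u,v$ are independent, and $2\a\in R$. Put $U=\ad u$, $Y=\ad y$ and $s=(u,y)$. From $[Y,U]=-s\ad t_\a$ we get $YU^2v=-3sUv$ and $YU^3v=-6sU^2v$. Hence
$$Y^3U^3v=-18\,(u,y)^2\big((u,y)v-(v,y)u\big).$$
Take independent $u_1,\dots,u_m\in\G_\a$. As $y$ varies, the numbers $s_i=(u_i,y)$ take arbitrary values. The operator $-\frac1{18}Y^3$ sends the $m+1$ elements
$$(\ad u_1)^3u_j\ \ (2\leq j\leq m),\qquad(\ad u_2)^3u_1,\qquad(\ad(u_1+u_2))^3u_2$$
to $s_1^2(s_1u_j-s_ju_1)$, $-s_2^2(s_1u_2-s_2u_1)$ and $(s_1+s_2)^2(s_1u_2-s_2u_1)$. These are independent functions of $(s_1,\dots,s_m)$, because $|\F|\geq5$.\epf

We are interested in the property
\begin{equation}\label{one}
\dim\G_\a=1\quad\hbox{for all }\a\in\rx.
\end{equation}
The split case of the next two results is a rank one calculation in the spirit of [Ka], and in finite dimension we claim no novelty for it.

\begin{pro}\label{mult}
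Each of the following conditions implies (\ref{one}).

(a) The dimensions of the $\G_\a$, $\a\in\rx$, have a finite upper bound.

(b) $2\a\notin R$ for all $\a\in\rx$.

(c) GR3 holds.

(d) $\G$ is split and $p\geq5$.
\end{pro}

\pf Cases (a) and (b) follow from Lemma \ref{grow}. Suppose that (\ref{one}) fails. Applying that lemma twice, we find $\a\in\rx$ with $\dim\G_\a\geq4$. Assume $q(\a)=1$ and choose $u_i\in\G_\a$, $y_i\in\G_{-\a}$ $(1\leq i\leq4)$ with $(u_i,y_j)=\d_{ij}$.

(c) For $c\in\F$ put
$$e=c[u_1,u_2]+(\tfrac12-c)[u_3,u_4],\qquad f=[y_1,y_2]+[y_3,y_4].$$
By (\ref{yuv}) for $\pm\a$ we have $(e,f)=\frac12$, $[f,u_1]=y_2$ and $[e,y_2]=-cu_1$. Thus $(e,t_\a,f)$ is an $\sltwo$-triple and $\Omega u_1=-4cu_1$. By GR3 for the root $-2\a$, there is $k\geq0$ such that $v=(\ad f)^ku_1\neq0$ and $[f,v]=0$. Then $\Omega v=4k^2v$, so $c=-k^2$. But $c$ is arbitrary and $k$ does not depend on $c$, a contradiction.

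(d) Put $z=(\ad u_1)^{p-2}u_2\in\G_{(p-1)\a}=\G_{-\a}$. Since $[y_1,u_2]=0$, formula (\ref{low}) with $\lam=2$ shows that $z\neq0$. The operator $(\ad u_1)^{p-2}$ is skew, so $(u_2,z)=0$ and $[u_2,z]=0$. Also $[y_2,z]=-(\ad u_1)^{p-2}t_\a=0$. Hence $t_\a=[u_2,y_2]$ kills $z$, whereas $[t_\a,z]=-z$.\epf

\begin{lem}\label{double}
Assume (\ref{one}), and let $\b\in\rx$ with $2\b\in R$. Whenever $k\b\in\rx$, choose $e_k\in\G_{k\b}$ and $f_k\in\G_{-k\b}$ with $(e_k,f_k)=1$. Then

(i) $[f_1,e_2]=[e_1,f_2]=0$ and $(\ad e_2)^4e_1\neq0$,

(ii) $p=5$ and $4\b\notin R$.
\end{lem}

\pf (i) The element $[f_1,e_2]\in\F e_1$ is orthogonal to $f_1$, so it is zero. Likewise $[e_1,f_2]=0$. Therefore (\ref{low}) applies to $e_2$ and the triple of $\b$ with $\lam=4$, and to $e_1$ and the triple of $2\b$ with $\lam=1$. The latter gives $(\ad e_2)^4e_1\neq0$.

(ii) Assume $q(\b)=1$. If $p\neq5$, then $5\b$ is nonisotropic, and by (\ref{low}) the element $(\ad e_1)^3e_2$ is nonzero and so spans $\G_{5\b}$. It is killed by $f_2$. But $f_2$ does not kill $(\ad e_2)^2e_1\in\G_{5\b}$. So $p=5$.

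Suppose that $4\b\in R$. We have $\G_{3\b}=\F[e_1,e_2]$, and now (\ref{low}) gives $[f_1,[e_1,\G_{3\b}]]=0$. So either $[\G_\b,\G_{3\b}]=0$ or $[\G_{-\b},\G_{4\b}]=0$. By (\ref{tri}) the second alternative means $[\G_{-\b},\G_{-3\b}]=0$. Changing the sign of $\b$ if necessary, we may assume the first. By (\ref{tri}), $f_4$ then commutes with $e_1$ and $e_3$. By (i) for $2\b$, it commutes with $e_2$. So $f_4$ kills $\G_{7\b}=\F(\ad e_2)^3e_1$. This contradicts $[f_4,[e_4,e_3]]=-12e_3$.\epf

\vspace{2mm}
\section{\bf Intrinsic grading by a real root system}

{\it In this section we assume (\ref{one}), but not GR3.} We begin with a lemma on $\sltwo(\F)$. Call a module $M$ {\it short} if it is given with a $\Z$-grading $M=\bigoplus_{k=-4}^4M^k$ in which $e$ and $f$ have degrees $2$ and $-2$, and $h$ acts on $M^k$ by $k$. We call the integer $k$ the {\it weight}. The symmetric powers $V(m)=S^m(\F^2)$, $0\leq m\leq4$, are short, simple and self-dual. On a short module $e^5=f^5=0$, so the operator
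$$\theta=\exp(e)\exp(-f)\exp(e)$$
is defined. On $V(m)$ it is the action of a matrix in $SL_2(\F)$. For $k\geq0$ it agrees with a nonzero multiple of $f^k$ in weight $k$, and of $e^k$ in weight $-k$. It equals $e^m/m!$ in weight $-m$, and $\theta^2=(-1)^m$.

\begin{lem}\label{short}
(i) A short module is a graded direct sum of modules $V(m)$, $m\leq4$.

(ii) If a Lie algebra is a short module on which $\sltwo(\F)$ acts by derivations, then the weights define a Lie algebra grading and $\theta$ is an automorphism.
\end{lem}

\pf (i) We may assume that the weights lie in $\{-m,-m+2,\dots,m\}$, and use induction on $m$. By (\ref{low}) and its analogue with $e,f$ interchanged, the submodule $N$ generated by $M^{-m}$ is a direct sum of copies of $V(m)$ and contains $M^m$. By induction $M/N$ is a direct sum of modules $V(j)$, $j\in\{m-2,m-4\}$. Now $\Omega$ acts on $V(j)$ by $(j+1)^2$, and $(m+1)^2-(j+1)^2\in\{8,12,16,24\}$ is nonzero in $\F$. So the image of $\Omega-(m+1)^2$ is a graded submodule complementary to $N$.

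(ii) By (i), the components of the bracket are $\sltwo$-invariant trilinear forms $\varphi$ on products $V(a)\times V(b)\times V(c)$. Order the factors so that $a$ is largest. Suppose that such a form is nonzero on a triple $(x,y,z)$ of weight vectors of total weight $s$. For this $s$ choose the triple so that the weight of $x$ is minimal. Since $\varphi(ex',y,z)=-\varphi(x',ey,z)-\varphi(x',y,ez)$, that weight is $-a$. So $s\leq-a+b+c\leq4$, and symmetrically $s\geq-4$. Invariance under $h$ gives $s=0$ in $\F$, and therefore in $\Z$. This proves the first claim.

The $\sltwo$-invariant trilinear forms are stable under $SL_2(\F)$. If $g=\exp(e)$ or $\exp(-f)$, then $g\varphi-\varphi$ is thus an invariant form. It vanishes in total weight $0$, since $\varphi$ vanishes in all other total weights. Hence it is zero, and $g$ is an automorphism.\epf

Write $\a\sim\b$ if $[\G_\a,\G_\b]\neq0$ or $[\G_{-\a},\G_{-\b}]\neq0$. By (\ref{tri}), $\a\sim\b-\a$ if and only if $\a\sim-\b$. For $\a\in\rx$, an {\it $\a$-string} is a maximal sequence of roots $\b_j=\b_0+j\a$, indexed by an interval of $\Z$, such that $\a\sim\b_j$ for every term but the last. We shall prove that every $\a\in\rx$ has the property
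\begin{equation}\label{K}
\b\in\rx,\ \ \a\sim\b,\ \ \a\sim-\b\quad\Longrightarrow\quad q(\b)=q(\a).
\end{equation}

\begin{lem}\label{string}
Suppose that $\a\in\rx$ satisfies (\ref{K}).

(i) Every $\a$-string has the form $\b_0,\dots,\b_m$ with $m\leq4$. If $m=4$, the values $q(\b_j)/q(\a)$ are $4,1,0,1,4$.

(ii) Define integers by $n(\b_j,\a)=2j-m$. Then $\G$ is a short module for the triple of $\a$, with $\G_\b$ in weight $n(\b,\a)$. In particular $n(\b,\a)=2(\b,\a)/q(\a)$ in $\F$.

(iii) If $[\G_\b,\G_\gamma]\neq0$, then $n(\b+\gamma,\a)=n(\b,\a)+n(\gamma,\a)$. Also $n(\a,\a)=2$ and $n(-\b,\a)=-n(\b,\a)$.
\end{lem}

\pf (i) Assume $q(\a)=1$. By (\ref{K}), $q$ takes only the values $0$ and $1$ on the interior terms of a string. We also have
$$q(\b_{j-1})-2q(\b_j)+q(\b_{j+1})=2.$$
As $p\neq2,3$, three consecutive interior terms must have the values $1,0,1$. So there cannot be four, and (i) follows.

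(ii) The terms of a string are distinct, since $(k\a,\a)\neq0$ for $1\leq k\leq4$. So $\G$ is the direct sum of the submodules $\bigoplus_j\G_{\b_j}$, one for each string. Let $h_\a$ act on $\G_{\b_0}$ by $\lam$. We must show that $\lam=-m$. For $m=4$ this follows from $q(\b_1)=q(\b_3)$. Let $m\leq3$. Apply (\ref{low}) to a nonzero $v\in\G_{\b_0}$, with $k$ least such that $e^kv=0$. This gives $\lam=-i$ for an integer $0\leq i\leq m$. Symmetrically, $\lam+2m=j$ for an integer $0\leq j\leq m$. If $m=3$, then $3-i=q(\b_2)-q(\b_1)\in\{0,\pm1\}$ in $\F$, which forces $i\geq2$. In all cases the integer $2m-i-j$ lies between $0$ and $4$ and vanishes in $\F$. Hence $i=m$.

(iii) The first claim is Lemma \ref{short}(ii). By (ii), $n(\b,\a)=0$ whenever $(\b,\a)=0$. Since $\a$ follows $0$ in its string, $n(\a,\a)=2$. The last claim follows from the first if $t_\b\neq0$, and both sides vanish if $t_\b=0$.\epf

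\begin{lem}\label{good}
If $\a\in\rx$ and $2\a\notin R$, then $\a$ satisfies (\ref{K}).
\end{lem}

\pf We first note that, for $\b\in R$,
\begin{equation}\label{para}
\a+\b\in R,\ \ \a-\b\in R,\ \ 2\b\notin R\quad\Longrightarrow\quad q(\a)=q(\b).
\end{equation}
Indeed $\G_{\a-\b}$ then commutes with $\G_{\a+\b}$ and with $\G_{-\a-\b}$, hence with $t_{\a+\b}$, and so $(\a+\b,\a-\b)=0$.

Let $\b$ violate (\ref{K}). By (\ref{para}) and Lemma \ref{double}, $2\b\in R$, $p=5$ and $4\b\notin R$. Assume $q(\b)=1$, and put $a=q(\a)\neq1$, $b=(\a,\b)$ and $M_j=\G_{\a+j\b}$. Then $\dim M_0=1$ and $M_{\pm1}\neq0$. With $e_k,f_k$ as in Lemma \ref{double}, let $E_k=\ad e_k$ and $F_k=\ad f_k$. Thus
$$E_1F_2=F_2E_1,\qquad F_1E_2=E_2F_1,\qquad[E_k,F_k]=k(b+j)\ \hbox{ on }M_j .$$
Take nonzero $v\in M_1$ and $w\in M_{-1}$. As $[v,w]\in\G_{2\a}=0$, we have
\begin{equation}\label{zvw}
[[z,v],w]=[[z,w],v]\qquad(z\in\G).
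\end{equation}
For $z\in\G_{-\a-\b}$ we have $[z,w]=-(z,E_2w)f_2$, and (\ref{zvw}) reads
$$(a-1)(z,v)\,w=(z,E_2w)\,F_2v .$$
Since $v,w$ are arbitrary, $M_{\pm1}$ are one dimensional, $E_2$ and $F_2$ are bijections between them, and $F_2E_2=a-1$ on $M_{-1}$.

If $M_2=0$, then $E_1M_{-1}=E_1F_2M_1=F_2E_1M_1=0$ and $E_2F_1M_0=F_1E_2M_0=0$. So $E_1M_{-1}=F_1M_0=0$, which contradicts $\a\sim-\b$. Thus $M_2\neq0$, and symmetrically $M_{-2}\neq0$. Now (\ref{para}) for $2\b$ gives $a=4$.

For $z\in\G_{-\a-3\b}$ we have $[z,w]\in\G_{-4\b}=0$, and (\ref{zvw}) reads $(z,E_2v)F_2w=0$. So $F_2w=0$ or $E_2v=0$. In the first case $a-1=-2(b-1)$, that is $b=2$. In the second case $a-1=2(b+1)$, that is $b=-2$. Changing the sign of $\b$ if necessary, we assume that $b=2$, and hence $F_2w=0$. Then $q(\a+2\b)=1$, so $\dim M_2=1$.

Suppose that $u=E_1w\neq0$. Then $F_2u=0$ and $F_2E_1u=0$, so $E_1u=0$. It follows that $E_1F_1u=2u$ and $F_2E_2u=-4u=u$. On $M_1$ we have $E_1F_1=0$ and so $F_1E_1=-3=2$. Therefore $E_1F_1=2$ on $M_2$. We obtain the contradiction
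$$2u=F_2(E_1F_1)E_2u=E_1(F_2E_2)F_1u=3\cdot2u=u .$$
So $E_1M_{-1}=0$, that is $[\G_\b,\G_{-\a}]=0$. The pair $(-\a,-\b)$ satisfies the same hypotheses with the same value $b=2$. So also $[\G_{-\b},\G_\a]=0$, and this contradicts $\a\sim-\b$.\epf

\begin{pro}\label{all}
(i) Every $\a\in\rx$ satisfies (\ref{K}). In particular $(\ad x)^5=0$ for $x\in\G_\a$.

(ii) $(R^0,R)=0$.
\end{pro}

\pf (i) By Lemma \ref{good} we may assume that $\gamma=2\a\in R$. By Lemma \ref{double}, $p=5$ and $2\gamma\notin R$, so Lemma \ref{string} applies to $\gamma$. Lemma \ref{double}(i) gives $n(\a,\gamma)=-4$. If $\a\sim\b$ and $\a\sim-\b$, then $n(\b\pm\a,\gamma)=n(\b,\gamma)\mp4$. Hence $n(\b,\gamma)=0$, and both $\b\pm\a$ are ends of $\gamma$-strings with five terms. So $q(\b\pm\a)=4q(\gamma)=q(\a)$. Adding these two equations gives $q(\b)=0$. Thus (\ref{K}) holds vacuously.

(ii) We first show that
\begin{equation}\label{iso}
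\a,\b\in\rx,\ \ \a\sim\b,\ \ q(\a+\b)=0\quad\Longrightarrow\quad q(\a)=q(\b).
\end{equation}
Suppose that $q(\a)\neq q(\b)$. By (\ref{K}), $\b$ is the first term of an $\a$-string $\b_0,\dots,\b_m$ with $m\geq1$. Then $0=q(\b_1)=q(\b)-(m-1)q(\a)$. This excludes $m=1$ and $m=2$, and Lemma \ref{string}(i) excludes $m=4$. So $q(\b)=2q(\a)$. By symmetry $q(\a)=2q(\b)$, which is impossible as $p\neq3$.

Now suppose that $\d\in R^0$, $\b\in R$ and $c=(\d,\b)\neq0$. Take $x\in\G_\d$, $y\in\G_{-\d}$ with $(x,y)=1$. The operators $X=\ad x$ and $Y=\ad y$ satisfy $[X,Y]=c$ on every $\G_{\b+k\d}$. Either $Y$ is injective on all these spaces, or $Yw=0$ for a nonzero $w$ in one of them, in which case $Y^3X^3w=-6c^3w$. So, after changing the sign of $\d$ if necessary, we have $X^3\G_\mu\neq0$ for some $\mu\in\b+\Z\d$. The four values $q(\mu+k\d)=q(\mu)+2kc$, $0\leq k\leq3$, are distinct. Hence for $\nu=\mu$ or $\nu=\mu+2\d$, both $\nu$ and $\nu+\d$ lie in $\rx$. By (\ref{tri}) we have $\nu\sim-\nu-\d$, and this contradicts (\ref{iso}).\epf

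A {\it locally finite root system} is a spanning set $\Delta$ of nonzero vectors in a real vector space, with the following properties. Its intersection with each finite dimensional subspace is finite, and for each $\xi\in\Delta$ there is a linear form $\xi^\vee$, integral on $\Delta$, such that $\la\xi,\xi^\vee\ra=2$ and $w_\xi:\eta\mapsto\eta-\la\eta,\xi^\vee\ra\xi$ preserves $\Delta$. We use the following facts from [LN, \S3 and Theorem 8.4]. The form $\xi^\vee$ is unique, and $\Delta$ is the direct sum of its irreducible components. An infinite irreducible system is of type $A_I$, $B_I$, $C_I$, $D_I$ or $BC_I$, defined as in finite rank from a basis $(\epsilon_i)_{i\in I}$.

\begin{pro}\label{roots}
For $\b\in R$ let $\dot\b$ be the real valued function $\a\mapsto n(\b,\a)$ on $\rx$. Then $\Delta=\{\dot\b\mid\b\in\rx\}$ is a locally finite root system in its span, $\la\dot\b,\dot\a^\vee\ra=n(\b,\a)$, and $\dot\d=0$ for $\d\in R^0$. Placing $\G_\b$ in degree $\dot\b$ defines a Lie algebra grading of $\G$.
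\end{pro}

\pf The last two claims follow from Proposition \ref{all} and Lemma \ref{string}. The functions in a finite dimensional space are determined by their values at finitely many points, and $|n(\b,\a)|\leq4$. So $\Delta$ is locally finite. Evaluation at $\a$ is a linear form which is integral on $\Delta$ and has the value $2$ at $\dot\a$. Let $\b\in\rx$ and $n=n(\b,\a)$. By Lemma \ref{short}(i), bracketing $|n|$ times with $\G_{-\a}$ or with $\G_\a$ maps $\G_\b$ bijectively onto $\G_\gamma$, where $\gamma=\b-n\a$. Since $q(\gamma)=q(\b)$, we get
\begin{equation}\label{refl}
\gamma\in\rx\quad\hbox{and}\quad\dot\gamma=\dot\b-n\dot\a .
\end{equation}
So evaluation at $\a$ is the required form $\dot\a^\vee$.\epf

\vspace{2mm}
\section{\bf On the cores of GRLAs}

Let $\Delta$ be an irreducible locally finite root system, $Q$ its $\Z$-span, and $\Lam$ an abelian group. A root $\xi$ is {\it indivisible} if $\xi/2\notin\Delta$. Following Yoshii and Neher ([Y1], [N1], [N3]), we call a Lie algebra $\LL$ over $\F$ a {\it Lie torus of type $(\Delta,\Lam)$} if the following hold.

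\noindent(LT1) $\LL=\bigoplus\LL_\xi^\lam$ is graded by $Q\oplus\Lam$, and $\LL_\xi:=\bigoplus_\lam\LL_\xi^\lam$ is zero unless $\xi\in\Delta\cup\{0\}$.

\noindent(LT2) For $\xi\in\Delta$ we have $\dim\LL_\xi^\lam\leq1$, with equality if $\xi$ is indivisible and $\lam=0$. If $\LL_\xi^\lam\neq0$, there are nonzero $e\in\LL_\xi^\lam$ and $f\in\LL_{-\xi}^{-\lam}$ such that $[e,f]$ acts on each $\LL_\eta$ by $\la\eta,\xi^\vee\ra$.

\noindent(LT3) $\LL_0=\sum_{\xi\in\Delta}[\LL_\xi,\LL_{-\xi}]$.

\noindent(LT4) $\LL_\xi\neq0$ for all $\xi\in\Delta$, and $\Lam$ is generated by the $\lam$ with $\LL^\lam:=\bigoplus_\xi\LL_\xi^\lam\neq0$.

We need a $\Z$-basis $\Pi\subseteq\Delta$ of $Q$ from which every indivisible root is obtained by the reflections $w_\pi$, $\pi\in\Pi$ (a reflectable base in the sense of [Y2]). If $\Delta$ is finite, take the simple roots. Otherwise fix two indices $0,1\in I$ and take the roots $\epsilon_i-\epsilon_0$, $i\neq0$. To these add $\epsilon_0$ in types $B$ and $BC$, $2\epsilon_0$ in type $C$, and $\epsilon_0+\epsilon_1$ in type $D$.

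\begin{thm}\label{main}
Let $\G$ satisfy GR1 and GR2 over a field of characteristic $p\neq2,3$. The following are equivalent.

(i) $\G$ satisfies GR3, that is, $\G$ is a GRLA.

(ii) The dimensions of the $\G_\a$, $\a\in\rx$, have a finite upper bound.

(iii) $\dim\G_\a=1$ for all $\a\in\rx$.

(iv) $\gc/\zz(\gc)$ is a direct sum of centerless Lie tori, whose nonzero homogeneous spaces $\LL_\xi^\lam$ with $\xi\neq0$ are the images of the $\G_\a$, $\a\in\rx$.

\noindent If $p\neq5$, they are also equivalent to

(v) $2\a\notin R$ for all $\a\in\rx$.

\noindent If $p\geq5$ and $\G$ is split, then (i)--(iv) always hold.
\end{thm}

\pf Propositions \ref{mult} and \ref{all}(i) and Lemma \ref{double} give all the assertions which do not involve (iv). For $\a\in\rx$ the element $t_\a\in\gc$ acts invertibly on $\G_\a$, so $\G_\a\cap\zz(\gc)=0$. Hence (iv) implies (iii).

Assume (iii). Let $\Delta_i$ be the irreducible components of the root system in Proposition \ref{roots}, and let $\G^i$ be the subalgebra generated by the $\G_\a$ with $\dot\a\in\Delta_i$. By that proposition, distinct $\G^i$ commute and
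\begin{equation}\label{gi}
\G^i=\sum_{\dot\a\in\Delta_i}\G_\a+\sum_{\dot\a=-\dot\b\in\Delta_i}[\G_\a,\G_\b].
\end{equation}
So, as in [A], summation maps $\bigoplus_i\G^i$ onto $\gc/\zz(\gc)$ with kernel $\bigoplus_i\zz(\G^i)$. Each $\G^i$ is perfect, so $\LL=\G^i/\zz(\G^i)$ is centerless. It remains to show that $\LL$ is a Lie torus.

Let $Q$ be the $\Z$-span of $\Delta_i$, and $\Pi$ a basis as above. Define a homomorphism $\sigma:Q\to\Gamma$ by sending each $\pi\in\Pi$ to some $\a\in\rx$ with $\dot\a=\pi$. By (\ref{refl}) and induction on the number of reflections, for every indivisible $\xi\in\Delta_i$ the element $\b=\sigma(\xi)$ is a root with $\dot\b=\xi$. Let $\Lam\subseteq\Gamma$ be generated by the elements $\b-\sigma(\dot\b)$ with $\dot\b\in\Delta_i$. Place each nonzero space $\G^i\cap\G_\b$ in degree
$$\big(\dot\b,\ \b-\sigma(\dot\b)\big)\in Q\oplus\Lam .$$
This is a Lie algebra grading, in which distinct roots have distinct degrees, and it passes to $\LL$. Axioms LT1 and LT4 hold by construction, and LT3 follows from (\ref{gi}). The first part of LT2 follows from (iii) and the property of $\sigma$. For the second part take the image of the $\sltwo$-triple of $\a$, since $h_\a$ acts on $\G_\b$ by $n(\b,\a)=\la\dot\b,\dot\a^\vee\ra$.\epf

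We turn to the converse. Let $\LL$ be a centerless Lie torus of type $(\Delta,\Lam)$. The element $h_\xi=[e,f]$ in LT2 depends only on $\xi$, and these elements span $\LL_0^0$. A nonzero $x\in\LL_\xi^\lam$, $\xi\in\Delta$, belongs to an $\sltwo$-triple $(x,h_\xi,f)$ with $f\in\LL_{-\xi}^{-\lam}$. For this triple $\LL$ is the direct sum of the short modules $\bigoplus_k\LL_{\eta+k\xi}^{\mu+k\lam}$. So Lemma \ref{short} gives an automorphism $\theta_x$ of $\LL$ with
\begin{equation}\label{theta}
\theta_x(\LL_\eta^\mu)=\LL_{w_\xi\eta}^{\mu-\la\eta,\xi^\vee\ra\lam}.
\end{equation}
Consequently, if $x\in\LL_\xi$ and $y\in\LL_{-\xi}$ are nonzero and homogeneous, and their $\Lam$-degrees have sum $\lam$, then
\begin{equation}\label{trans}
\theta_y\theta_x(\LL_\eta^\mu)=\LL_\eta^{\mu-\la\eta,\xi^\vee\ra\lam}.
\end{equation}
We shall also use that the Cartan matrix of two nonproportional roots has determinant $1$, $2$, $3$ or $4$, and so is invertible over the prime field of $\F$.

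\begin{lem}\label{comm}
Let $\xi\in\Delta$ and $z,z'\in[\LL_\xi,\LL_{-\xi}]$, with $z\in\LL^\lam$ and $z'\in\LL^{-\lam}$. Then $[z,z']=0$.
\end{lem}

\pf We may assume that $z=[x,y]$ and $z'=[u,v]$, where $x,u\in\LL_\xi$ and $y,v\in\LL_{-\xi}$ are nonzero and homogeneous. By the Jacobi identity $[z,z']=ch_\xi$ for some $c\in\F$. Suppose that $c\neq0$.

Since $y$ spans its homogeneous space, it lies in a simple graded submodule for the triple of $x$, and $z$ spans the weight zero space of that submodule. So $z$ is an eigenvector of $\theta_x$, likewise of $\theta_y$, and hence of $\tau=\theta_y\theta_x$. In the same way $z'$ is an eigenvector of $\tau'=\theta_v\theta_u$. By (\ref{trans}), $\tau\tau'$ preserves all degrees. It therefore has $u$, $v$ and $z'$ as eigenvectors. So $z'$ is an eigenvector of $\tau$ as well. As $\tau$ fixes $[z,z']=ch_\xi\neq0$, its eigenvalues on $z$ and $z'$ are inverse to each other. Thus $\tau$ commutes with $\ad z\ad z'$.

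Let $x\in\LL_\xi^\mu$. Then $\LL_\xi^{\mu-\lam}\neq0$ because $y\neq0$, so by (\ref{trans}) all $\LL_\xi^{\mu+k\lam}$, $k\in\Z$, are one dimensional. Let $\ad z\ad z'$ act on the $k$-th of them by $a_k$. Then $\ad z'\ad z$ acts on it by $a_{k+1}$, so $a_k-a_{k+1}=2c$. But commutation with $\tau$ gives $a_k=a_{k+2}$. Hence $4c=0$, a contradiction.\epf

For $p=0$ and finite $\Delta$ the next theorem is due to Yoshii [Y1], whose proof uses structurable tori.

\begin{thm}\label{form}
A centerless Lie torus over a field of characteristic $p\neq2,3$ has a bilinear form satisfying GR1 for its grading by $Q\oplus\Lam$.
\end{thm}

\pf Let $d_\xi\in\{1,2,3,4\}$ be the squared length of $\xi$ relative to the shortest roots, and put $t_\xi=d_\xi h_\xi\neq0$. As $\LL$ is centerless, $\xi\mapsto t_\xi$ extends to an additive map on $Q$. For $x\in\LL_\xi$, $y\in\LL_{-\xi}$, $\xi\in\Delta$, define $B(x,y)$ by requiring that the component of $[x,y]$ in $\LL_0^0$ be $B(x,y)t_\xi$. Put $B(\LL_\xi,\LL_\eta)=0$ if $\xi+\eta\neq0$. On $\bigoplus_{\xi\in\Delta}\LL_\xi$ the form $B$ is symmetric, graded and nondegenerate, and it is preserved by every $\theta_x$.

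We claim that for homogeneous $x\in\LL_\xi$, $y\in\LL_\eta$, $w\in\LL_\zeta$, where $\xi,\eta,\zeta\in\Delta$ have sum zero,
\begin{equation}\label{cyc}
B([x,y],w)=B([y,w],x)=B([w,x],y).
\end{equation}
The Jacobi identity gives
$$B([x,y],w)t_\zeta+B([y,w],x)t_\xi+B([w,x],y)t_\eta=0,$$
and $t_\xi+t_\eta+t_\zeta=0$. If $\xi,\eta$ are not proportional, then $t_\xi,t_\eta$ are independent and (\ref{cyc}) follows. Otherwise we may assume that $\eta=\xi$ and $\zeta=-2\xi$. On $\LL_\xi$ we then have $\theta_w=\ad w$ and $\theta_w^2=-1$. So $B(\theta_wx,y)=-B(x,\theta_wy)$, which is the second equality in (\ref{cyc}). The Jacobi identity gives the first.

For $x\in\LL_\xi$, $y\in\LL_{-\xi}$, $u\in\LL_\eta$, $v\in\LL_{-\eta}$, with $\xi,\eta\in\Delta$, put $\Phi(x,y,u,v)=B([[x,y],u],v)$. We claim that
\begin{equation}\label{sym}
\Phi(x,y,u,v)=\Phi(u,v,x,y).
\end{equation}
If $\eta\neq\pm\xi$, then by (\ref{cyc}) both sides equal $B([x,u],[y,v])-B([y,u],[x,v])$. If $\eta=\pm\xi$, then Lemma \ref{comm} says that $\Phi$ is skew in its last two arguments, as it is in the first two. So we may take $\eta=\xi$. The Jacobi identity and (\ref{cyc}) give
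\begin{align*}
\Phi(x,y,u,v)&=\Phi(u,y,x,v)+B([x,u],[y,v]),\\
\Phi(y,u,v,x)&=\Phi(v,u,y,x)-B([x,u],[y,v]).
\end{align*}
Since $\Phi(u,y,x,v)=\Phi(y,u,v,x)$ and $\Phi(v,u,y,x)=\Phi(u,v,x,y)$, adding these proves (\ref{sym}).

By (\ref{sym}) and LT3, the formula $B(z,[u,v])=B([z,u],v)$ gives a well defined symmetric graded form on $\LL_0$. By this formula and (\ref{cyc}), $\ad u$ is skew for $B$ whenever $u\in\LL_\eta$, $\eta\in\Delta$. These elements generate $\LL$, so $B$ is invariant. Its radical is an ideal contained in $\LL_0$. Such an ideal commutes with the generators, so it is zero.\epf

\begin{cor}\label{exact}
Over a field of characteristic $p\neq2,3$, a Lie algebra is isomorphic to the core modulo center of a GRLA if and only if it is a direct sum of centerless Lie tori.
\end{cor}

\pf One direction is Theorem \ref{main}. By Theorem \ref{form}, a centerless Lie torus is a GRLA with $\Gamma=Q\oplus\Lam$, and it equals its core. For a direct sum of such algebras take the direct sum of the forms and of the grading groups.\epf

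\vspace{2mm}
\section{\bf Classification in the split case of prime characteristic}

In this section $p\geq5$. A {\it commutative twisted group algebra} of $\Lam$ is a commutative associative unital $\Lam$-graded algebra $K$ in which each $K^\lam$ is spanned by an invertible element. If $p\Lam=0$ and $\F$ is perfect, then $K\cong\F[\Lam]$: for $\lam$ in a basis of $\Lam$, choose the element of $K^\lam$ whose $p$-th power is $1$.

\begin{pro}\label{loop}
Let $\LL$ be a centerless Lie torus of type $(\Delta,\Lam)$ with $p\Lam=0$. Then $\Delta$ is reduced, $\LL^0$ is a centerless Lie torus of type $(\Delta,0)$, and $\LL\cong\LL^0\otimes K$ for a commutative twisted group algebra $K$ of $\Lam$.
\end{pro}

\pf {\it Step 1: the support.} For $\xi\in\Delta$ let $S_\xi=\{\lam\mid\LL_\xi^\lam\neq0\}$, and let $\Lam_\xi$ be the group generated by $S_\xi-S_\xi$. If $\la\eta,\xi^\vee\ra\neq0$, this integer is invertible modulo $p$, so (\ref{trans}) gives $S_\eta+\Lam_\xi=S_\eta$. As $\Delta$ is irreducible, all $S_\xi$ are cosets of one subgroup $\Lam'$, and $S_\xi=\Lam'$ for indivisible $\xi$. Suppose that $\xi,2\xi\in\Delta$, and let $e$ span $\LL_\xi^0$. By Lemma \ref{short}(i), $\LL_{2\xi}^\lam=[e,\LL_\xi^\lam]$. So $S_{2\xi}\subseteq\Lam'\setminus\{0\}$, which is impossible for a coset of $\Lam'$. Thus $\Delta$ is reduced and $S_\xi=\Lam$ for all $\xi$.

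In Steps 2--4 we assume that $\F$ is algebraically closed.

{\it Step 2: translations.} Let $T$ be the group of automorphisms $\tau$ of $\LL$ for which there is $s_\tau\in\Hom(Q,\Lam)$ with $\tau(\LL_\eta^\mu)=\LL_\eta^{\mu+s_\tau(\eta)}$ for all $\eta,\mu$. Let $T_0$ be the kernel of $\tau\mapsto s_\tau$. An element of $T_0$ acts on $\LL_\eta^\mu$, $\eta\in\Delta$, by a scalar $b(\eta,\mu)$. By LT2 and Lemma \ref{short}(i), with $n=\la\eta,\xi^\vee\ra$,
$$b(-\xi,-\lam)=b(\xi,\lam)^{-1},\qquad b(w_\xi\eta,\mu-n\lam)=b(\eta,\mu)b(\xi,\lam)^{-n}.$$
For $\eta=\xi$ we get $b(\xi,2\lam-\mu)b(\xi,\mu)=b(\xi,\lam)^2$. So $k\mapsto b(\xi,k\lam)$ is a geometric progression of period $p$, and hence constant. Thus $b(\xi,\lam)$ depends only on $\xi$. Using the basis $\Pi$, we see that it extends to a character of $Q$. Therefore $T_0=\Hom(Q,\F^\times)$. This group is central in $T$ and uniquely $p$-divisible. It contains all commutators and $p$-th powers, so $[\tau,\tau']^p=[\tau^p,\tau']=1$. It follows that $T$ is abelian and that $T=T_0\times T_1$, where $T_1=\{\tau\in T\mid\tau^p=1\}$.

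If $\tau\in T_1$ and $s_\tau(\xi)=0$, then $\tau$ acts on each $\LL_\xi^\mu$ by a $p$-th root of unity, so trivially. We may therefore define an operator $\chi_\lam$ on $\LL_\xi$, $\xi\in\Delta$, as the restriction of any $\tau\in T_1$ with $s_\tau(\xi)=\lam$. Such a $\tau$ exists by (\ref{trans}). If $\eta\in\Delta\setminus\{\pm\xi\}$, we can also require that $s_\tau(\eta)=0$, because the Cartan matrix of $\xi,\eta$ is invertible modulo $p$. Hence
\begin{equation}\label{chi}
\chi_\lam[x,y]=[\chi_\lam x,y]=[x,\chi_\lam y]\qquad(x\in\LL_\xi,\ y\in\LL_\eta,\ \eta\neq\pm\xi).
\end{equation}

{\it Step 3: rank one.} Fix $\xi\in\Delta$ and a pair $e\in\LL_\xi^0$, $f\in\LL_{-\xi}^0$ as in LT2. Put $x_\lam=\chi_\lam e$ and $y_\lam=\chi_\lam f$. Since $\theta_e$ normalizes $T_1$, it sends $x_\lam$ to $-y_\lam$ and $y_\lam$ to $-x_\lam$. Define scalars by $[[x_\lam,y_0],x_\nu]=2c(\lam,\nu)x_{\lam+\nu}$. Applying $T_1$, and then $\theta_e$, we get
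\begin{equation}\label{triple}
\begin{split}
[[x_\lam,y_\mu],x_\nu]&=2c(\lam+\mu,\nu+\mu)\,x_{\lam+\mu+\nu},\\
[[y_\lam,x_\mu],y_\nu]&=2c(\lam+\mu,\nu+\mu)\,y_{\lam+\mu+\nu}.
\end{split}
\end{equation}
We claim that $c$ is identically $1$. Clearly $c(0,\nu)=1$, and $c$ is symmetric because $[\LL_\xi,\LL_\xi]=0$. From $-x_\lam=\theta_ey_\lam=\frac12(\ad e)^2y_\lam$ we get $c(\lam,\lam)=1$. Apply the derivation $\ad[x_\lam,y_0]$ to $[[x_\nu,y_\mu],x_\nu]=2x_{2\nu+\mu}$. This gives
$$c(\lam,2\nu+\mu)+c(\lam,\lam+\mu)=2c(\lam,\nu)\,c(\lam+\nu+\mu,\nu+\mu).$$
For $\nu=0$ it reads $c(\lam,\mu)+c(\lam,\lam+\mu)=2c(\mu,\lam+\mu)$. Interchange $\lam$ and $\mu$ and subtract. As $p\neq3$, we find that $c(\lam,\lam+\mu)=c(\mu,\lam+\mu)=c(\lam,\mu)$. So
$$c(\lam,2\nu+\mu)+c(\lam,\mu)=2c(\lam,\nu)\,c(\lam,\nu+\mu).$$
The numbers $u_k=c(\lam,k\nu)$ thus satisfy $u_0=1$ and $u_{k+1}+u_{k-1}=2u_1u_k$. Hence $u_k=(r^k+r^{-k})/2$ for some $r\in\F^\times$. Then $u_1^p=u_p=u_0=1$, so $u_1=1$ as claimed.

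{\it Step 4: the centroid.} For $x\in\LL_\xi$, $y\in\LL_{-\xi}$, $w\in\LL_\eta$ and $\xi,\eta\in\Delta$, we now have
$$[[\chi_\lam x,y],w]=\chi_\lam[[x,y],w].$$
This follows from (\ref{triple}) if $\eta=\pm\xi$, and from (\ref{chi}) and the Jacobi identity otherwise. As $\LL$ is centerless, the rule $\chi_\lam[x,y]=[\chi_\lam x,y]$ therefore gives a well defined extension of $\chi_\lam$ to $\LL_0$. By this rule, the last display and (\ref{chi}), $\chi_\lam$ commutes with $\ad\LL_\eta$ for all $\eta\in\Delta$, and so with $\ad\LL$. That is, it lies in the centroid of $\LL$.

{\it Step 5: conclusion.} Let $\F$ be arbitrary, and let $K^\lam$ be the space of elements of degree $(0,\lam)$ in the centroid of $\LL$. Construct $\chi_\lam$ on $\LL\otimes\bar\F$, restrict it to $\LL$, and compose it with $1\otimes\varphi$ for a suitable $\F$-linear map $\varphi:\bar\F\to\F$. This shows that $K^\lam\neq0$. A nonzero graded ideal of $\LL$ is not central, so it contains some $h_\xi$, and by irreducibility of $\Delta$ it equals $\LL$. Hence the nonzero elements of $K^\lam$ are invertible. Since an element of $K^0$ has an eigenvector in $\LL_\xi^0$, we get $K^0=\F$ and $\dim K^\lam=1$. The algebra $K=\bigoplus K^\lam$ is commutative because $\LL$ is perfect, and $x\otimes a\mapsto a(x)$ is an isomorphism $\LL^0\otimes K\to\LL$. The assertion about $\LL^0$ follows.\epf

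For a finite reduced irreducible $\Delta$, the {\it classical simple Lie algebra} of type $\Delta$ is the Chevalley algebra over $\F$ modulo its center. It is the only centerless Lie torus of type $(\Delta,0)$. Indeed, any such algebra is generated by the triples $(e_i,h_i,f_i)$ of the simple roots. So it is a graded simple quotient of the $Q$-graded algebra with the relations
$$[h_i,h_j]=0,\quad[h_i,e_j]=a_{ij}e_j,\quad[h_i,f_j]=-a_{ij}f_j,\quad[e_i,f_j]=\d_{ij}h_i,$$
where $(a_{ij})$ is the Cartan matrix. A graded ideal of that algebra is proper exactly when it is zero in the degrees of the simple roots. So there is only one maximal graded ideal.

\begin{thm}\label{split}
Let $p\geq5$, and let $\G$ be split and satisfy GR1 and GR2. Then
$$\gc/\zz(\gc)\cong\bigoplus_i\dot\G_i\otimes K_i ,$$
where $\dot\G_i$ is a centerless Lie torus of type $(\Delta_i,0)$ with $\Delta_i$ reduced, and $K_i$ is a commutative twisted group algebra of a subgroup $\Lam_i$ of $\hh^*$. If $\dim\hh<\infty$, the sum is finite and the $\dot\G_i$ are classical simple Lie algebras. Conversely, every such finite sum, with each $\Lam_i$ a subgroup of a finite dimensional $\F$-vector space, arises from a split GRLA with $\dim\hh<\infty$.
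\end{thm}

\pf The groups $\Lam$ constructed in the proof of Theorem \ref{main} are subgroups of $\Gamma=\hh^*$, so Proposition \ref{loop} applies to each summand. An infinite locally finite root system contains infinitely many pairwise orthogonal roots $\dot\a$, and the corresponding elements $t_\a$ are linearly independent. So the root system of Proposition \ref{roots} is finite if $\dim\hh<\infty$. For the converse take a direct sum of the algebras in Example \ref{build}.\epf

\vspace{2mm}
\section{\bf Constructions and examples}

\begin{exa}\label{build}
The usual toroidal construction works for $p\geq5$. Let $\dot\G$ be a classical simple Lie algebra, with the form of Theorem \ref{form}, and let $\dot\hh$ be the span of the $h_\xi$. Let $D$ be a finite dimensional vector space, $\Lam$ a subgroup of $D^*$, and $K$ a commutative twisted group algebra of $\Lam$, with projection $\varepsilon:K\to K^0=\F$. On $\G=(\dot\G\otimes K)\oplus D^*\oplus D$ let $D^*$ be central, let $[D,D]=0$, and for $a\in K^\lam$, $b\in K$, $d\in D$ put
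$$[x\otimes a,y\otimes b]=[x,y]\otimes ab+(x,y)\varepsilon(ab)\lam,\qquad[d,x\otimes a]=\lam(d)\,x\otimes a.$$
The orthogonal sum of the form $(x,y)\varepsilon(ab)$ and the hyperbolic form on $D^*\oplus D$ is invariant and nondegenerate. The roots of $\dot\G$ are distinct and nonzero as linear forms on $\dot\hh$. So $\G$ is a split GRLA with $\hh=\dot\hh\oplus D^*\oplus D$, and $\gc/\zz(\gc)\cong\dot\G\otimes K$.
\end{exa}

\begin{exa}
The restriction $p\neq5$ in Theorem \ref{main}(v) is necessary. Let $p=5$, and let $\G$ be the twisted loop algebra of type $A_2^{(2)}$. Its roots are $k\d$, $\pm\epsilon+k\d$ and $\pm2\epsilon+(2k+1)\d$, for $k\in\Z$. Grade it by $\Gamma=\Z$, sending $\epsilon$ to $1$ and $\d$ to $5$. Distinct roots receive distinct degrees, and $\G$ is a GRLA for this grading. Both $3$ and $6$ are nonisotropic roots.
\end{exa}

\begin{exa}\label{sharp}
Theorem \ref{main} is false in characteristics $3$ and $2$.

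(i) Let $p=3$. Take $\G=\mathfrak{psl}_3(\F)$ with the form induced by the trace form, and let $\hh$ be the one dimensional image of the diagonal matrices. The nonzero roots are $\pm\a$, and they are nonisotropic. The space $\G_\a$ is spanned by the images of $E_{12}$, $E_{23}$ and $E_{31}$. The cube of any combination of these matrices is scalar, and the same holds for their transposes. So $\G$ is split and satisfies GR1--GR3, but conditions (iii) and (iv) of the theorem fail.

(ii) Assuming (\ref{one}) does not help. Let $p=3$ and let $a\in\F$ lie outside the prime field. The contragredient Lie algebra with Cartan matrix $\left(\begin{smallmatrix}2&-1\\a&2\end{smallmatrix}\right)$ is simple of dimension $10$, with one dimensional root spaces ([WK], [BGL]). The matrix is symmetrizable, and with its $\Z^2$-grading the algebra satisfies GR1--GR3. Condition (iv) fails, since LT2 would force the eigenvalue $a$ of $\ad h_2$ to lie in the prime field.

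(iii) Let $p=2$. Let $\G$ have the basis $e,h,f$, of degrees $1,0,-1$, with $[h,e]=e$, $[h,f]=f$ and $[e,f]=h$. The graded symmetric form with $(e,f)=(h,h)=1$ is invariant, and GR1--GR3 hold. The algebra $\G$ is simple and equals its core. In a three dimensional Lie torus over $\F$ we would have $\Delta=\{\pm\xi\}$, and $\LL_0$ would be spanned by an element acting by $0$ and $\pm2$, hence central. So $\G$ is not a Lie torus for any grading.
\end{exa}

\end{document}
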